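\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\AS}{A_{\rm S}}
\newcommand{\AI}{A_{\rm I}}
\newcommand{\AII}{A_{\rm II}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\Proof}{\noindent{\bf Proof:}\quad}
\newcommand{\QED}{\qed\medskip\par}
\numberwithin{equation}{section}

\begin{document}

\title[Carries, 2-ranks, and Inequivalence]
{Carries, 2-ranks, and the Inequivalence of Cyclic Difference Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evans, Hollmann, Krattenthaler and Xiang determined the 2-ranks of the
cyclic difference sets arising from the Segre and Glynn hyperovals. They
proved that, apart from a few small cases, these sets are inequivalent to
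one another and to the Singer, quadratic residue and GMW difference sets.
Their proofs of both results depend on computer calculations. We give a
short proof of both which can be checked by hand. Binary additions are
carried out in the rings $\Zz$, $\Zz[\sqrt2]$ and $\Zz[\sqrt[4]2]$, and the
three rank formulas are then read off from directed graphs with 5, 10 and
12 vertices. Each hyperoval family is separated from all GMW difference sets
by two explicit exponents.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, put $n=2^d-1$, and let $G=\Ff_{2^d}^*$. We are concerned with
$(2^d-1,2^{d-1}-1,2^{d-2}-1)$ {\em difference sets} in $G$. These are the
subsets $D$ of size $2^{d-1}-1$ such that each element other than $1$ is a
quotient of two elements of $D$ in exactly $2^{d-2}-1$ ways. Two such sets
are {\em equivalent} if one is mapped onto the other by $y\mapsto gy^t$, for
some $g\in G$ and some $t$ prime to $n$. The {\em $2$-rank} of a subset of
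$G$ is the rank over $\Ff_2$ of the incidence matrix of its translates.

We shall use two classical facts on character sums. Let $\mathfrak p$ be a
prime above $2$ in the ring of integers of the $n$th cyclotomic field. It
is unramified, and we identify its residue field with $\Ff_{2^d}$. Let
$\omega$ be the character of $G$ with $\omega(y)\equiv y\pmod{\mathfrak p}$.
Characters are extended by $\chi(0)=0$, and the Gauss sum of $\chi$ is
$g(\chi)=\sum_y\chi(y)(-1)^{\Tr y}$. If $\phi$, $\chi$ and $\phi\chi$ are
nontrivial, then \cite[Theorem~2.1.3]{BEW}
\begin{equation}\label{jacobi}
\sum_{y}\phi(y)\chi(1+y)=g(\phi)g(\chi)/g(\phi\chi).
\end{equation}
For a nonzero residue $a$ modulo $n$, let $s(a)$ be its {\em weight}, the
number of ones in the binary expansion of its least positive representative.
Stickelberger's theorem \cite[p.~344]{BEW} states that
\begin{equation}\label{stick}
v_{\mathfrak p}\big(g(\omega^{-a})\big)=s(a).
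\end{equation}

Maschietti \cite{Ma} constructed a difference set from each monomial
hyperoval and asked whether the resulting sets are new. Evans, Hollmann,
Krattenthaler and Xiang \cite{EHKX} answered this for the known hyperovals.
They found recurrences for the 2-ranks in the Segre case and the two Glynn
cases \cite[Theorems~4.3, 4.6, 4.8]{EHKX}, and proved that these three
families are inequivalent to each other and to the Singer, quadratic residue
and GMW families \cite[Theorems~6.2, 6.3, 6.8]{EHKX}. The Segre case was also
treated by Chang, Golomb, Gong and Kumar \cite{CGGK}. In \cite{EHKX} the Glynn
recurrences are proved with transfer matrices of orders 128 and 64, and a
computer verification up to $d=267$ and $d=141$ respectively. The comparison
with the GMW sets uses growth estimates, Eisenstein sums, Fibonacci numbers
modulo 109 and 251, and a check of the ranks for $d<500$. We know of no
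earlier proof that avoids such computations.

Here we prove the same theorems, in the same ranges of $d$, without a
computer. Section~2 expresses the 2-rank as the number of solutions of an
equation in weights. Section~3 converts solutions into closed walks in a ring
$\Zz[\theta]$ with $\theta^e=2$. Such a walk begins with $e+1$ exceptional
steps. In Section~4 we list the possibilities for these steps and find that
they always end in a very small part of the graph, which the walk cannot
leave. This gives the three recurrences; see Theorems~\ref{thmS},
\ref{thmII} and~\ref{thmI}. The inequivalence theorem is Theorem~\ref{main} in
Section~5. There the GMW sets are excluded by reducing two exponents modulo
$2^u-1$, with no comparison of ranks.

The reduction to a single carry (Proposition~\ref{jac} and Lemma~\ref{carry}),
the reordering of the binary digits, and the idea of counting walks all come
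from \cite{EHKX}; we include proofs of what we need. The use of cyclic carries
was developed further by Hollmann and Xiang \cite{HX} (see also \cite{HHKWX}).
Comparing the digits of $a$ and $ka$ goes back to Glynn \cite{Gl}. Carries with
values in $\Zz[\theta]$ occur in the shift registers of Goresky and Klapper
\cite{GK}, and graphs of remainders are a standard tool for numeration systems
\cite{Fr}. Our contribution is the confinement of the walks to small graphs,
and the argument for the GMW sets.

\section{Jacobi Sums and the Spectrum of a Difference Set}

We first describe the six families. For odd $d\ge3$ put $\sigma=2^{(d+1)/2}$.
Put $\gamma=2^{(3d+1)/4}$ if $d\equiv1\pmod4$, and $\gamma=2^{(d+1)/4}$ if
$d\equiv3\pmod4$. Thus $\gamma^2\equiv\sigma$ and $\sigma^2\equiv2\pmod n$.
For $k=6$, $\sigma+\gamma$ and $3\sigma+4$, the graph of $x\mapsto x^k$ and the
points at infinity of the two axes form a hyperoval in $PG(2,2^d)$
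\cite{Gl,Hi}. Every line meets a hyperoval in $0$ or $2$ points. The lines
$y=c$ show that $(k,n)=1$. The lines $y=x+c$ show that $x\mapsto x+x^k$ is
two-to-one; in particular its only zeros are $0$ and $1$, so $(k-1,n)=1$.
Maschietti's difference set is
$$D_{k,d}=\{x+x^k\mid x\in\Ff_{2^d}\}\setminus\{0\}.$$
The families are as follows.
\begin{enumerate}
\item[(a)] The {\em Singer} set $\{y\in G\mid\Tr y=0\}$. It is also the set
obtained from the regular and translation hyperovals, since $\Tr(x+x^{2^i})=0$.
\item[(b)] The {\em Segre} set $D_{6,d}$, for odd $d\ge5$.
\item[(c)] The {\em Glynn type (I)} set $D_{\sigma+\gamma,d}$, for odd $d\ge7$.
\item[(d)] The {\em Glynn type (II)} set $D_{3\sigma+4,d}$, for odd $d\ge11$.
\item[(e)] The {\em quadratic residue} set $Q_d$, for $d\ge7$ and $n$ prime. It
consists of the powers of a fixed generator of $G$ whose exponents are nonzero
squares modulo $n$.
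\item[(f)] The {\em GMW} sets \cite{GMW}
$$\{y\in G\mid \Tr_{2^u/2}\big((\Tr_{2^d/2^u}y)^\rho\big)=0\}.$$
Here $d=uv$ with $u,v>1$, and $1<\rho<2^u-1$ is prime to $2^u-1$ and is not a
power of $2$.
\end{enumerate}
The lower bounds on $d$ are those of \cite{EHKX}. Below them, the sets in
(b)--(e) are equivalent to sets already listed.

Let $D$ be one of our difference sets, and let $f_D\colon G\to\Ff_2$ be the
characteristic function of its complement. By Fourier inversion,
$$f_D(y)=\sum_{a\in\Zz/n\Zz}\hat f_D(a)\,y^a,\qquad
\hat f_D(a)=\sum_{y\notin D}y^{-a}\in\Ff_{2^d}.$$
Note that $\hat f_D(0)=0$, and that $\hat f_D(a)=\sum_{y\in D}y^{-a}$ for
$a\ne0$. We call $S(D)=\{a\mid\hat f_D(a)\ne0\}$ the {\em spectrum} of $D$. The
first assertion of the next lemma is due to MacWilliams and Mann \cite{MM}.

\begin{Lemma}\label{spec}
The complement of $D$ has $2$-rank $|S(D)|$, and $D$ has $2$-rank $|S(D)|+1$.
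If $D$ and $D'$ are equivalent, then $S(D)=tS(D')$ for some $t$ prime to $n$.
\end{Lemma}

\Proof The matrix $\big(f_D(y/x)\big)_{x,y}$ is the product of $(x^{-a})_{x,a}$,
the diagonal matrix with entries $\hat f_D(a)$, and $(y^a)_{a,y}$. The outer
factors are invertible Vandermonde matrices. The same argument applies to
$1+f_D$. For the last assertion, compare coefficients in $f_D(y)=f_{D'}(gy^t)$.
\QED

The Singer set has $f_D=\Tr$, so its spectrum has $d$ elements. The spectrum of
a GMW set is also found by expanding the definition, as in Scholtz and
Welch \cite{SW}.

\begin{Lemma}\label{gmw}
The spectrum of a GMW set has $uv^{w}$ elements, where $w\ge2$ is the number of
binary ones of $\rho$. Each element is congruent modulo $2^u-1$ to $2^l\rho$
for some $l$.
\end{Lemma}

\Proof Let $\rho_l$, $0\le l<u$, be the least positive residue of $2^l\rho$
modulo $2^u-1$. These residues are distinct, as $\rho$ is a unit, and
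$f_D(y)=\sum_l(\Tr_{2^d/2^u}y)^{\rho_l}$. If $\rho_l=\sum_{i\in I}2^i$, then
$|I|=w$ and
$$(\Tr_{2^d/2^u}y)^{\rho_l}=\prod_{i\in I}\ \sum_{j=0}^{v-1}y^{2^{i+uj}}.$$
On multiplying out we get $v^w$ exponents. They are distinct, less than $n$, and
congruent to $\rho_l$ modulo $2^u-1$.
\QED

\begin{Proposition}\label{jac}
The spectrum of $D_{k,d}$ consists of the residues $(k-1)a$, where $a$ runs
through the nonzero solutions modulo $n$ of
\begin{equation}\label{key}
s(a)+s((k-1)a)=s(ka)+1.
\end{equation}
\end{Proposition}

\Proof For $a\ne0$ put $\phi=\omega^{-a}$ and $\chi=\phi^{k-1}$. Since
$x\mapsto x+x^k$ is two-to-one and $x\mapsto x^{k-1}$ is a permutation,
\eqref{jacobi} gives
$$2\sum_{y\in D_{k,d}}\chi(y)=\sum_x\phi(x^{k-1})\chi(1+x^{k-1})
=\frac{g(\omega^{-a})\,g(\omega^{-(k-1)a})}{g(\omega^{-ka})}.$$
By \eqref{stick}, the sum on the left is nonzero modulo $\mathfrak p$ exactly
when \eqref{key} holds. Its reduction modulo $\mathfrak p$ is the Fourier
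coefficient at $(k-1)a$.
\QED

\section{Carries in the Ring $\Zz[\theta]$}

From now on binary expansions have length $d$ and are read cyclically.

\begin{Lemma}\label{carry}
Let $a\ne0$ and $c=ka$ modulo $n$. Then \eqref{key} holds if and only if there
is exactly one place where $a$ has a $1$ and $c$ has a $0$, and in the next
higher place $a$ has a $0$ and $c$ has a $1$.
\end{Lemma}

\Proof Put $b=c-a$. Add the expansions of $a$ and $b$ place by place, and then
repeatedly replace $2\cdot2^i$ by $2^{i+1}$. Each such carry lowers the digit
sum by one, and the process ends with the expansion of $c$. So \eqref{key} says
that there is just one carry. In that case $a$ and $b$ both have a $1$ in some
place $i$, both have a $0$ in place $i+1$, and elsewhere their digits add up to
those of $c$. This gives the stated pattern. Conversely, given the pattern,
$b=c-a$ has digits $1$ and $0$ in places $i$ and $i+1$, and its other digits are
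the differences of those of $c$ and $a$. Hence $s(b)=s(c)-s(a)+1$.
\QED

Doubling rotates the expansions, so the exceptional place occurs equally often
in all $d$ positions. Call a solution {\em normalized} if this place is the
units place, and let $A(d)$ be the number of normalized solutions. By
Lemma~\ref{spec} and Proposition~\ref{jac},
\begin{equation}\label{rank}
\text{the complement of $D_{k,d}$ has $2$-rank }|S(D_{k,d})|=dA(d).
\end{equation}

Let $R=\Zz[\theta]$ with $\theta=2^{1/e}$, and choose $e$ and $\kappa,\beta\in R$
as follows.
$$
\begin{array}{l|c|c|c|c|c}
 & k & e & \text{image of }\theta & \kappa & \beta\\ \hline
\text{Segre} & 6 & 1 & 2 & 6 & 1\\
\text{Glynn (II)} & 3\sigma+4 & 2 & \sigma & 2+\theta & \theta-1\\
\text{Glynn (I)} & \sigma+\gamma & 4 & \gamma & \theta+\theta^2 & 1
\end{array}
$$
Sending $\theta$ to the indicated image defines a ring homomorphism
$R\to\Zz/n\Zz$, and we use the same letters for elements and their images. In
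each case $\beta$ is a unit of $R$, and $\beta k\equiv\kappa\pmod n$. For Glynn
(II) this is because $(\theta-1)(\theta+1)=1$ and $(\theta-1)(3\theta+4)=2+\theta$.

The image of $\theta$ is $2^f$, where $ef\equiv1\pmod d$. It follows that the
kernel of the homomorphism is $(\theta^d-1)R$. Indeed, $\theta^d-1$ lies in the
kernel, and modulo $\theta^d-1$ we have $\theta=\theta^{ef}=2^f$ and
$2^d=\theta^{ed}=1$, so the quotient has at most $n$ elements.

Modulo $n$, the powers $1,\theta,\dots,\theta^{d-1}$ are the powers of $2$ in
another order, and doubling takes $\theta^j$ to $\theta^{j+e}$. Assume $d>e$,
and write the binary expansions as $a=\sum a_j\theta^j$ and $c=\sum c_j\theta^j$,
with indices modulo $d$. By Lemma~\ref{carry}, the normalized solutions
correspond to the pairs of binary strings with $\kappa a\equiv\beta c\pmod n$ and
\begin{equation}\label{digits}
(a_0,c_0)=(1,0),\qquad(a_e,c_e)=(0,1),\qquad a_j\le c_j\quad(0<j<d).
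\end{equation}

\begin{Proposition}\label{walk}
The normalized solutions are in bijection with the sequences
$r_0,r_1,\dots,r_d=r_0$ in $R$ such that
\begin{equation}\label{step}
\theta r_{j+1}=r_j+\kappa a_j-\beta c_j\qquad(0\le j<d)
\end{equation}
for some binary digits $a_j,c_j$ satisfying \eqref{digits}.
\end{Proposition}

\Proof The congruence $\kappa a\equiv\beta c$ says that
$$\sum_{j=0}^{d-1}(\kappa a_j-\beta c_j)\theta^j=(\theta^d-1)r$$
for some $r\in R$, which is then unique. Given this, put $r_d=r$ and solve
\eqref{step} successively for $r_{d-1},\dots,r_0$. These lie in $R$, and $r_0=r$.
Conversely, multiplying \eqref{step} by $\theta^j$ and summing gives the displayed
equation with $r=r_0$. The $r_j$ determine the digits, because $0$, $\kappa$,
$-\beta$ and $\kappa-\beta$ are distinct.
\QED

Call $r\in R$ {\em even} if $\theta$ divides $r$, and {\em odd} otherwise. Since
$\kappa$ is even and $\beta$ is odd, \eqref{step} forces $c_j$ to be the parity
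of $r_j$. Thus each step with $j>0$ follows an edge of the directed graph
$\Gamma$ on $R$ given by
$$r\to\frac r\theta\quad(r\text{ even}),\qquad\quad
r\to\frac{r-\beta}\theta,\ \ \frac{r+\kappa-\beta}\theta\quad(r\text{ odd}).$$
We call the first $e+1$ steps, from $r_0$ to $r_{e+1}$, the {\em jump}. A
normalized solution is therefore a jump followed by a walk of length $d-e-1$ in
$\Gamma$ from $r_{e+1}$ back to $r_0$. We write $W(r,r')$ for the generating
function of the walks in $\Gamma$ from $r$ to $r'$, with $z$ marking the length.

The following remark will leave only finitely many jumps to consider.

\begin{Lemma}\label{mean}
Let $(y_j)$ and $(w_j)$ be real sequences of period $d$ with $2y_{j+e}=y_j+w_j$
and $L\le w_j\le U$. If $w$ is neither identically $L$ nor identically $U$, then
$L<y_j<U$ for all $j$.
\end{Lemma}

\Proof We have $y_j=\sum_{i\ge1}2^{-i}w_{j-ie}$. Since $(e,d)=1$, this is an
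average of all the terms of $w$, with positive weights.
\QED

\section{Enumeration of Walks and Computation of 2-ranks}

We write $\AS$, $\AI$, $\AII$ for $A$ in the Segre, Glynn (I) and Glynn (II)
cases. By \eqref{rank}, the three theorems of this section determine the
2-ranks. The first values are shown in Table~\ref{values}.

\begin{table}[ht]
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}
\hline
$d$ & 3 & 5 & 7 & 9 & 11 & 13 & 15 & 17\\ \hline
$\AS(d)$ & 1 & 3 & 5 & 9 & 15 & 25 & 41 & 67\\ \hline
$\AI(d)$ & 1 & 1 & 3 & 7 & 13 & 23 & 45 & 87\\ \hline
$\AII(d)$ & 1 & 1 & 5 & 7 & 21 & 37 & 89 & 173\\ \hline
\end{tabular}
\vskip6pt
\caption{}\label{values}
\end{table}

\begin{Theorem}\label{thmS}
For odd $d\ge7$,
$$\AS(d)=\AS(d-2)+\AS(d-4)+1,$$
with the initial values in Table~\ref{values}. Equivalently,
$\AS(d)=2F_{(d-1)/2}-1$, where the $F_m$ are the Fibonacci numbers with
$F_0=F_1=1$.
\end{Theorem}

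\Proof Here $2r_{j+1}=r_j+6a_j-c_j$, so $0\le r_j\le5$ by Lemma~\ref{mean}. The
first two steps give $4r_2=r_0+4$. The jump therefore goes from $0$ to $1$, or
from $4$ to $2$. The edges of $\Gamma$ reachable from $1$ and $2$ are
$$1\to0,\,3;\qquad3\to1,\,4;\qquad4\to2\to1;\qquad0\to0.$$
There are two cycles through $1$, of lengths $2$ and $4$. Hence
$$W(1,0)+W(2,4)=\frac{z/(1-z)+z^3}{1-z^2-z^4}.$$
Taking the odd part, we obtain
$$(1-z^2-z^4)\sum_{d\ge3\text{ odd}}\AS(d)z^{d-2}=z+2z^3+z^5+z^7+z^9+\cdots.$$
This gives the recurrence and the initial values. The numbers $\AS(d)+1$ begin
with $2,4$ and satisfy the Fibonacci recurrence.
\QED

\begin{Theorem}\label{thmII}
For odd $d\ge11$,
$$\AII(d)=\AII(d-2)+3\AII(d-4)-\AII(d-6)-\AII(d-8)+1,$$
with the initial values in Table~\ref{values}.
\end{Theorem}

\Proof Write $r_j=x_j+y_j\theta$ as $(x_j,y_j)$. Then \eqref{step} reads
$$x_{j+1}=y_j+a_j-c_j,\qquad 2y_{j+1}=x_j+2a_j+c_j.$$
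So $2y_{j+2}=y_j+w_j$, where $w_j=a_j-c_j+2a_{j+1}+c_{j+1}$ lies between $-1$ and
$4$. As $w_0\ge1$ and $w_1\le1$, Lemma~\ref{mean} gives $0\le y_j\le3$. Now $x_0$
is even and equals $y_{-1}$ or $y_{-1}-1$, so $x_0\in\{0,2\}$.

The first step gives $r_1=(y_0+1,\,x_0/2+1)$. Since $c_2=1$, the number
$x_2=x_0/2+1+a_1-c_1$ is odd, that is, $c_1-a_1=x_0/2$. Thus for $x_0=0$ we have
$a_1=c_1\equiv y_0+1\pmod2$. For $x_0=2$ we have $(a_1,c_1)=(0,1)$, and $y_0$ is
even. In both cases $x_2=1$ and $r_3=\big((y_0+2a_1+c_1-1)/2,\,1\big)$. This gives
the six jumps in the first two columns of Table~\ref{jumpsII}.

\begin{table}[ht]
\begin{tabular}{|c|c|c|}
\hline
$r_0$ & $r_3$ & $\Delta\cdot W(r_3,r_0)$\\ \hline
$(0,0)$ & $(1,1)$ & $z^4/(1-z)$\\
$(0,1)$ & $(0,1)$ & $1-z^2-z^4$\\
$(0,2)$ & $(2,1)$ & $z^4$\\
$(0,3)$ & $(1,1)$ & $0$\\
$(2,0)$ & $(0,1)$ & $z^3(1-z^2-z^4)$\\
$(2,2)$ & $(1,1)$ & $z^2(1-z^4)$\\ \hline
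\end{tabular}
\vskip6pt
\caption{}\label{jumpsII}
\end{table}

Put $P=(1,1)$ and $Q=(0,1)$. Only ten vertices can be reached from the ends of
the jumps, and their outgoing edges are
$$
\begin{array}{lll}
P\to Q,\ (1,2); & (1,2)\to P,\ (2,2); & (2,2)\to(2,1)\to P;\\
Q\to(1,0); & (1,0)\to(-1,1),\ (0,2); & (0,2)\to(2,0)\to Q;\\
(-1,1)\to(0,0),\ P; & (0,0)\to(0,0). &
\end{array}
$$
The walks between consecutive visits to $\{P,Q\}$ are counted by the matrix
$$M=\begin{pmatrix}z^2+z^4&z\\ z^3&z^4\end{pmatrix},\qquad
\Delta=\det(I-M)=1-z^2-3z^4+z^6+z^8.$$
Inverting $I-M$, we find
$$W(P,P)=\frac{1-z^4}\Delta,\qquad W(P,Q)=\frac z\Delta,\qquad
W(Q,Q)=\frac{1-z^2-z^4}\Delta.$$
The last column of Table~\ref{jumpsII} follows by cutting each walk at its first
and last visits to $\{P,Q\}$. We add this column and take the even part:
$$\Delta\sum_{d\ge3\text{ odd}}\AII(d)z^{d-3}=1-z^6+\frac{z^4}{1-z^2}
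=1+z^4+z^8+z^{10}+z^{12}+\cdots.$$
Comparing coefficients proves the theorem.
\QED

\begin{Theorem}\label{thmI}
For odd $d\ge13$,
$$\AI(d)=\AI(d-2)+\AI(d-4)+\AI(d-6)+\AI(d-8)-1,$$
with the initial values in Table~\ref{values}.
\end{Theorem}

\Proof For $d=3$ we have $k=6$, so $\AI(3)=\AS(3)=1$. Let $d\ge5$. Write
$p+q\theta+m\theta^2+t\theta^3$ as $(p,q,m,t)$, or as a word of four digits.
Then \eqref{step} is the rule
\begin{equation}\label{rule}
(p,q,m,t)\ \mapsto\ \big(q+a_j,\ m+a_j,\ t,\ \lfloor p/2\rfloor\big),
\qquad c_j\equiv p\pmod2.
\end{equation}
In $\Gamma$, the choice $a_j=1$ is available only when $p$ is odd. Let $p_j$ be
the first coordinate of $r_j$, and put $h_j=\lfloor p_j/2\rfloor$. By \eqref{rule},
\begin{equation}\label{state}
r_j=(h_{j-4}+a_{j-1}+a_{j-2},\ \ h_{j-3}+a_{j-1},\ \ h_{j-2},\ \ h_{j-1}).
\end{equation}
In particular $2h_j=h_{j-4}+(a_{j-1}+a_{j-2}-c_j)$. The term in parentheses lies
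between $-1$ and $2$; it is at least $0$ for $j=0$ and at most $1$ for $j=4$. By
Lemma~\ref{mean}, $h_j\in\{0,1\}$. So $h_j$ is the majority of the three bits
$h_{j-4},a_{j-1},a_{j-2}$.

\smallskip
{\em Step 1. The jumps.} Let $r_0=(p,q,m,t)$. By \eqref{state} and $c_0=0$, we
have $p\in\{0,2\}$, $q\in\{0,1,2\}$ and $m,t\in\{0,1\}$, with $q\le1$ if $p=0$.
Since $a_0=1$ and $a_4=0$,
$$p_1=q+1,\quad p_2=m+1+a_1,\quad p_3=t+a_1+a_2,\quad p_4=p/2+a_2+a_3,$$
and $r_5=(h_1+a_3,h_2,h_3,h_4)$. Condition \eqref{digits} requires that $p_4$ be
odd, and that $p_i$ be odd whenever $a_i=1$, for $i=1,2,3$. The eight choices of
$a_1a_2a_3$ give the first three columns of Table~\ref{jumpsI}, where
$\bar q=\min(q,1)$.

\begin{table}[ht]
\small
\begin{tabular}{|c|l|l||l|l|}
\hline
$a_1a_2a_3$ & $r_0$ & $r_5$ & $r_0\in V$ & $T\cdot W(r_5,r_0)$\\ \hline
000 & $(2,q,m,t)$ & $(\bar q,m,0,0)$ & 2001, 2100, 2200 & $0,\ z^2,\ z^5$\\
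100 & $(2,q,m,t)$, $q\ne1$ & $(\bar q,1,t,0)$ & 2001, 2200 & $z^6,\ z^4$\\
010 & $(0,q,0,t)$ & $(q,0,t,0)$ & 0000, 0100 & $T/(1-z),\ z^5$\\
110 & $(0,0,1,t)$ & $(0,1,1,0)$ & 0010, 0011 & $z^4,\ z^7$\\
001 & $(0,q,m,1)$ & $(q+1,m,0,0)$ & 0011 & $z^6$\\
101 & $(0,0,m,0)$ & $(1,1,0,0)$ & 0000, 0010 & $(z^2+z^6)/(1-z),\ z^3$\\
011 & $(2,q,0,0)$ & $(\bar q+1,0,0,1)$ & 2100, 2200 & $z^4,\ z^7$\\
111 & $(2,q,1,1)$, $q\ne1$ & $(\bar q+1,1,1,1)$ & none & \\ \hline
\end{tabular}
\vskip6pt
\caption{}\label{jumpsI}
\end{table}

\smallskip
{\em Step 2. Confinement.} Let $V$ be the set of vertices reachable from $1100$.
It has twelve elements, and their outgoing edges are
$$
\begin{array}{lll}
1100\to1000,\ 2100; & 1000\to0000,\ 1100; & 2100\to1001;\\
1001\to0010,\ 1110; & 1110\to1100,\ 2200; & 0010\to0100\to1000;\\
\multicolumn{2}{l}{2200\to2001\to0011\to0110\to1100;} & 0000\to0000.
\end{array}
$$
Table~\ref{jumpsI} shows that $r_5\in V$ unless $r_0$ is $0101$, $2011$ or $2211$.
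We rule out these three values. In none of them is $r_5=r_0$, so we may assume
$d\ge7$. If $j\not\equiv0\pmod d$ and $a_j=h_j=1$, then $c_j=1$ and $p_j=3$. Thus
\begin{equation}\label{full}
a_j=h_j=1\ \Longrightarrow\ a_{j-1}=a_{j-2}=h_{j-4}=1\qquad(j\not\equiv0).
\end{equation}
In each case we begin by reading off bits from \eqref{state}.
\begin{itemize}
\item If $r_0=0101$, then $a_{-2}=h_{-2}=0$ and $h_{-1}=h_{-3}=1$. The majority
rule for $h_{-1}$ gives $a_{-3}=1$, and \eqref{full} at $j=-3$ gives $a_{-4}=1$.
But then $h_{-2}=1$.
\item If $r_0=2011$, then $h_{-3}=0$ and $a_{-2}=h_{-2}=h_{-4}=1$. Applying
\eqref{full} at $j=-2,-4$ gives $a_{-4}=a_{-5}=1$. But then $h_{-3}=1$.
\item If $r_0=2211$, then $a_{-1}=h_{-1}=h_{-3}=1$. Applying \eqref{full} at
$j=-1,-3,-5$ gives $a_{-2}=\dots=a_{-6}=1$. But then $h_{-4}=1$ and $p_0=3$.
\end{itemize}
So $r_5\in V$. No edge leaves $V$, and therefore $r_0=r_d\in V$ as well. The
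remaining possibilities for $r_0$ are in the fourth column of Table~\ref{jumpsI}.

\smallskip
{\em Step 3. Counting.} Apart from the loop at $0000$, the graph on $V$ has four
cycles. They all pass through $1100$, and their lengths are $2,4,6,8$. Hence
$W(1100,1100)=1/T$, where $T=1-z^2-z^4-z^6-z^8$.

A walk from $0000$ stays there. Every other walk that we have to count passes
through $1100$, and we cut it at its first and last visits. The initial part has
length $0,1,1,3$ when $r_5$ is $1100$, $1000$, $0110$, $2001$, respectively. The
final part has length $1,3,4,4,5,6$ when $r_0$ is $2100$, $0010$, $0100$, $2200$,
$2001$, $0011$, respectively. For $r_0=0000$ the final parts are counted by
$(z^2+z^6)/(1-z)$. This gives the last column of Table~\ref{jumpsI}. We add this
column and take the even part:
\begin{align*}
T\sum_{d\ge5\text{ odd}}\AI(d)z^{d-5}&=z^2+3z^4+2z^6+\frac{T+z^2+z^6}{1-z^2}\\
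&=1+2z^2+3z^4+2z^6-z^8-z^{10}-z^{12}-\cdots.
\end{align*}
Comparing coefficients proves the theorem.
\QED

\section{Inequivalence of the Six Families}

We begin with the consequences of the recurrences that we need.

\begin{Lemma}\label{order}
For odd $d\ge15$ we have $1<\AS(d)<\AI(d)<\AII(d)$. For odd $d\ge7$, each of the
three sequences satisfies $dA(d)<2^{d-1}-1$.
\end{Lemma}

\Proof Each sequence is positive and satisfies $A(d)\ge A(d-2)+A(d-4)$ for
$d\ge7$. This holds for $d\le11$ by Table~\ref{values}. For $d\ge13$, induction
gives $A(d-4)\ge A(d-6)+A(d-8)\ge2$, and the recurrences then yield
\begin{gather*}
\AS(d)-\AS(d-2)=\AS(d-4)+1,\\
\AI(d-4)+1\le\AI(d)-\AI(d-2)\le2\AI(d-4),\\
2\AII(d-4)\le\AII(d)-\AII(d-2)\le3\AII(d-4),
\end{gather*}
which continues the induction. These relations also carry the inequalities
$1<\AS<\AI<\AII$ from $d=15,17$ to all larger odd $d$.

They show moreover that $A(d)\le A(d-2)+3A(d-4)$ for $d\ge13$. With
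Table~\ref{values} this gives $A(d)\le5\cdot3^{(d-7)/2}$ for $d\ge7$. Finally,
$5d\cdot3^{(d-7)/2}<2^{d-1}-1$. This is true for $d=7$, and when $d$ increases by
$2$ the left side is multiplied by at most $27/7$, the right side by more than $4$.
\QED

\begin{Lemma}\label{two}
Let $D_{k,d}$ be as in {\em(b)}, {\em(c)} or {\em(d)}, and let $u>1$ divide $d$.
Then \eqref{key} has two solutions whose residues modulo $2^u-1$ have different
weights.
\end{Lemma}

\Proof Write $[i,j,\dots]$ for $\theta^i+\theta^j+\cdots$. The following products
are identities in $R$, with $k=6$, $\theta+\theta^2$ and $4+3\theta$, respectively.
$$
\begin{array}{l|l|l|l|l}
 & a & ka & a' & ka'\\ \hline
\text{Segre} & [0,2] & [1,2,3,4] & [0] & [1,2]\\
\text{Glynn (I)} & [0,2] & [1,2,3,4] & [0,1,3] & [1,3,4,5,6]\\
\text{Glynn (II)} & [0,1] & [1,2,3,5,6] & [0,1,3,5] & [1,2,3,4,5,6,7,9,10]
\end{array}
$$
All exponents are less than $d$, and \eqref{digits} holds in each case. So $a$ and
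$a'$ are solutions.

Now $u$ is odd. Modulo $2^u-1$ we have $\theta^u\equiv1$, and
$1,\theta,\dots,\theta^{u-1}$ are the distinct powers of $2$. Hence $a$ has weight
$2$ modulo $2^u-1$. The weight of $a'$ is its number of terms, namely $1$, $3$ or
$4$, except in three cases. For Glynn (I) and $u=3$, we have $\theta\equiv2$ and
$a'\equiv4$. For Glynn (II) and $u=3$, we have $a'=1+7\theta\equiv1$. For Glynn (II)
and $u=5$, we have $a'\equiv2+\theta+\theta^3=[1,2,3]$. So $a'$ never has weight $2$.
\QED

\begin{Theorem}\label{main}
For every $d$, two difference sets which belong to different families among
{\em(a)--(f)} are inequivalent.
\end{Theorem}

\Proof By Lemma~\ref{spec}, equivalent sets have spectra of the same size.

The spectra in (a), (b), (c), (d) have sizes $d$, $d\AS(d)$, $d\AI(d)$, $d\AII(d)$.
In the stated ranges these numbers are distinct, by Table~\ref{values} for $d\le13$
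and by Lemma~\ref{order} for $d\ge15$.

In (e), $-1$ is a nonsquare modulo $n$, so $G\setminus\{1\}$ is the disjoint union
of $Q_d$ and the set of its inverses. For $a\ne0$ this gives
$\hat f_{Q_d}(a)+\hat f_{Q_d}(-a)=\sum_{y\ne1}y^a=1$. Hence the spectrum of $Q_d$
contains $a$ or $-a$, and has at least $2^{d-1}-1$ elements. By Lemma~\ref{order}
it is larger than the spectra in (a)--(d). The families (e) and (f) never occur for
the same $d$, since $d$ is prime in one and composite in the other.

It remains to compare a GMW set with (a)--(d). By Lemma~\ref{gmw} its spectrum has
$uv^w>d$ elements, so it is not equivalent to the Singer set. Suppose it is
equivalent to a set $D_{k,d}$ in (b)--(d). By Lemmas~\ref{spec} and~\ref{gmw} and
Proposition~\ref{jac}, there is a $t$ such that every solution $a$ of \eqref{key}
satisfies
$$a\equiv2^l\,t\rho\,(k-1)^{-1}\pmod{2^u-1}$$
for some $l$. All solutions then have the same weight modulo $2^u-1$, contrary to
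Lemma~\ref{two}.
\QED

\noindent{\bf Remark:} Like the theorems of \cite{EHKX}, Theorem~\ref{main} does not
compare two GMW sets with each other. For that question see \cite{GGD,GMW}.

\begin{thebibliography}{99}

\bibitem{BEW} B. C. Berndt, R. J. Evans and K. S. Williams, {\em Gauss and Jacobi
Sums}, Wiley, New York, 1998.

\bibitem{CGGK} A. Chang, S. W. Golomb, G. Gong and P. V. Kumar, {\em On the linear
span of ideal autocorrelation sequences arising from the Segre hyperoval}, in:
``Sequences and their Applications'', Singapore, 1998.

\bibitem{EHKX} R. Evans, H. Hollmann, C. Krattenthaler and Q. Xiang, {\em Gauss sums,
Jacobi sums, and $p$-ranks of cyclic difference sets}, J. Combin. Theory Ser.~A
{\bf 87} (1999), 74--119. Theorem numbers refer to arXiv:math/9807029.

\bibitem{Fr} C. Frougny, {\em Representations of numbers and finite automata}, Math.
Systems Theory {\bf 25} (1992), 37--60.

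\bibitem{Gl} D. Glynn, {\em Two new sequences of ovals in finite Desarguesian planes
of even order}, Lecture Notes in Math. {\bf 1036}, Springer, 1983, 217--229.

\bibitem{GGD} S. W. Golomb, G. Gong and Z. D. Dai, {\em Cyclic inequivalence of
cascaded GMW sequences}, Discrete Math. {\bf 219} (2000), 279--285.

\bibitem{GMW} B. Gordon, W. H. Mills and L. R. Welch, {\em Some new difference sets},
Canad. J. Math. {\bf 14} (1962), 614--625.

\bibitem{GK} M. Goresky and A. Klapper, {\em Feedback registers based on ramified
extensions of the 2-adic numbers}, Lecture Notes in Comput. Sci. {\bf 950}, Springer,
1995, 215--222.

\bibitem{HHKWX} T. Helleseth, H. D. L. Hollmann, A. Kholosha, Z. Wang and Q. Xiang,
{\em Proofs of two conjectures on ternary weakly regular bent functions},
arXiv:0803.2878.

\bibitem{Hi} J. W. P. Hirschfeld, {\em Projective Geometries over Finite Fields},
Oxford University Press, 1979.

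\bibitem{HX} H. D. L. Hollmann and Q. Xiang, {\em A proof of the Welch and Niho
conjectures on cross-correlations of binary $m$-sequences}, Finite Fields Appl.
{\bf 7} (2001), 253--286.

\bibitem{MM} J. MacWilliams and H. B. Mann, {\em On the $p$-rank of the design matrix
of a difference set}, Inform. Control {\bf 12} (1968), 474--488.

\bibitem{Ma} A. Maschietti, {\em Difference sets and hyperovals}, Des. Codes Cryptogr.
{\bf 14} (1998), 89--98.

\bibitem{SW} R. A. Scholtz and L. R. Welch, {\em GMW sequences}, IEEE Trans. Inform.
Theory {\bf 30} (1984), 548--553.

\end{thebibliography}
\end{document}
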